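# Collective Monte Carlo produces an almost exact i.i.d. sample: sharp bounds, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarté, Diez and Feydy bounded the error of their interacting Metropolis–Hastings sampler by a quantity that grows exponentially in time. We remove this growth under weaker hypotheses. We also prove that after O(log N) steps the joint law of all N particles is within O(N^{-1/2}) of an exact i.i.d. sample in total variation. At stationarity, any k particles have relative entropy O(k/N²). If each particle is left out of its own proposal, the total variation error of the whole system is O(1/N). These three error rates are sharp. We assume neither weak interaction nor differentiability.

## 1. Background

Let $\pi$ be a probability density on $E\subset\mathbb R^d$. The Collective Monte Carlo algorithm (CMC) of [1] moves $N$ particles $X_t=(X_t^1,\dots,X_t^N)$ simultaneously. Given the empirical measure $\mu=\hat\mu_t^N$, each particle $u$ independently proposes $v\sim\Theta_\mu(\cdot|u)$ and accepts with probability
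$$h\left(\frac{\Theta_\mu(u|v)\pi(v)}{\Theta_\mu(v|u)\pi(u)}\right).$$
Here $h$ is nondecreasing with values in $[0,1]$, $h(1)>0$, and $zh(1/z)=h(z)$. Consider the following hypothesis.

**(A)** $E$ is compact, $\pi$ and $\Theta$ are bounded above and below by positive constants, and $|\Theta_\mu(v|u)-\Theta_\nu(v|u)|\le C\,W_1(\mu,\nu)$.

The main theorem of [1] assumes (A) and also that:

- $h$ is Lipschitz, and $\pi,\Theta$ are Lipschitz in the space variables;
- $\Theta$ is non-expansive for $W_1$;
- $h\le\eta<1$, which excludes the Metropolis rule $h(z)=\min(1,z)$;
- $\Theta_\mu(v|u)\ge c^-(\inf\mu/\pi)\,\pi(v)$ for a nondecreasing $c^-$ with values in $(0,1]$.

For i.i.d. initial particles with a positive continuous density $\mu_0$, it gives
$$\mathbb E\,W_1(\hat\mu^N_t,\pi)\le C_1\beta(N)e^{C_2t}+C_3\big(1-2\lambda_0(1-\eta)\big)^{t/2}.\tag{1}$$
Here $\lambda_0=h(1)c^-(\inf\mu_0/\pi)$, and $\beta(N)$ is $N^{-1/2}$, $N^{-1/2}\log(1+N)$ or $N^{-1/d}$ for $d=1$, $d=2$ or $d\ge3$. This bound diverges as $t\to\infty$.

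Simultaneous acceptance does not preserve $\pi^{\otimes N}$ in general. Sprungk, Weissmann and Zech [2] give examples of the resulting bias and suspect that it is smaller for larger ensembles.

The closest general results known to me are the following.

- Vuckovic [3] proves $W_1$ propagation of chaos at rate $N^{-1/d}$ for nonlinear Markov chains, uniformly in time under additional stability hypotheses. There are also time-uniform results for noisy coupled maps [4] and finite-state jump processes [5].
- For diffusions, Lacker [6] proves that $k$ particles have relative entropy $O(k^2/N^2)$ with respect to the product of mean-field laws, and that this is optimal in general. Lacker and Le Flem [7] make this uniform in time.
- Arnese and Lacker [8] extend that rate to non-pairwise interactions with six derivatives, uniformly in time for monotone drifts with weak interaction. They show that $W_1$-Lipschitz dependence does not suffice in general.

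These bounds do not make the law of all $N$ particles close to a product in total variation. We prove that CMC has this stronger property, by using the fact that its kernels preserve $\pi$ for every value of $\mu$.

## 2. Results

Write $H$ for relative entropy, $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$, and $\hat\mu(x)$ for the empirical measure of a tuple $x$.

Let $\pi$ be an atomless probability measure on a Polish space $E$. Consider Markov kernels
$$K_\mu(u,dv)=\kappa_\mu(u,v)\pi(dv)+\Big(1-\int\kappa_\mu(u,\cdot)\,d\pi\Big)\delta_u(dv),$$
where $\kappa$ is jointly measurable and symmetric in $(u,v)$. We assume throughout:

**(H1)** $\lambda\le\kappa_\mu\le\Lambda$, where $0<\lambda<1\le\Lambda$.

**(H2)** $|\kappa_\mu-\kappa_\nu|\le L\|\mu-\nu\|$, where $L<\infty$ is arbitrary.

**(H3)** There is a sequence $\omega(M)\to0$ with the following property. If $Z=(Z_1,\dots,Z_M)$ has independent coordinates whose laws have average $\mu$, then $\mathbb E|\kappa_{\hat\mu(Z)}(u,v)-\kappa_\mu(u,v)|\le\omega(M)$ for all $u,v$.

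Section 3 verifies these hypotheses for CMC under (A) alone. It also verifies them for pairwise proposals with discontinuous kernels.

For $N\ge2$ put $m=\pi^{\otimes N}$ and
$$P_1(x,dy)=\prod_iK_{\hat\mu(x)}(x_i,dy_i),\qquad P_2(x,dy)=\prod_iK_{\hat\mu(x_{-i})}(x_i,dy_i),$$
where $x_{-i}$ omits coordinate $i$. Thus $P_1$ is CMC and $P_2$ is its leave-one-out version.

**Theorem 1.** For every $\rho\in(1-\lambda,1)$ there is $C=C(\rho,\lambda,\Lambda,L,\omega)$ such that, for all $N\ge2$, $\sigma\in\{1,2\}$ and all laws $\nu$ on $E^N$,
$$H(\nu P_\sigma\,|\,m)\le\rho\,H(\nu\,|\,m)+\frac C{N^\sigma}.$$

The entropy here is not divided by $N$. Below, a superscript $(k)$ denotes the marginal of the first $k$ particles.

**Corollary 2.** With constants depending on the same parameters, the following hold for all $t\ge1$ and $1\le k\le N$.

(a) If $\nu_t=\mu_0^{\otimes N}P_\sigma^t$, then
$$H(\nu_t^{(k)}|\pi^{\otimes k})\le k\rho^tH(\mu_0|\pi)+Ck/N^{1+\sigma}.$$

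(b) $P_\sigma$ has a unique invariant law $\Gamma_\sigma$, and $H(\Gamma_\sigma^{(k)}|\pi^{\otimes k})\le Ck/N^{1+\sigma}$. In particular,
$$\|\Gamma_1^{(k)}-\pi^{\otimes k}\|\le C\frac{\sqrt k}N,\qquad\|\Gamma_2-m\|\le\frac CN.$$

(c) For every initial configuration $x$,
$$\|P_\sigma^t(x,\cdot)-m\|\le CN^{-\sigma/2}+CN\rho^{t/3}.$$

(d) Suppose $E$ has finite diameter $D$, and let $w_N=\int W_1(\hat\mu(x),\pi)\,m(dx)$ be the error of exact i.i.d. sampling. For CMC started from $\mu_0^{\otimes N}$,
$$\big|\mathbb E\,W_1(\hat\mu_t^N,\pi)-w_N\big|\le CD/N+D\sqrt{H(\mu_0|\pi)}\,\rho^{t/2}.$$

**Theorem 3 (sharpness).** There is an example satisfying all the assumptions of [1], and $c>0$, such that for all large $N$ and all $1\le k\le N$,
$$\|\Gamma_1^{(k)}-\pi^{\otimes k}\|\ge c\sqrt k/N,\qquad\|\Gamma_2-m\|\ge c/N.$$
By Pinsker's inequality, both powers of $N$ in Theorem 1 are therefore optimal.

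The last result deletes the factor $e^{C_2t}$ from (1) without losing anything in the second term.

**Theorem 4.** Consider CMC under (A), and let $\lambda_*\in(0,1)$ satisfy $\lambda_*\le\inf\kappa_\pi$. There is $C$ such that, for all $N,t$ and every initial law,
$$\mathbb E\,W_1(\hat\mu_t^N,\pi)\le C\beta(N)+C(1-\lambda_*)^t.$$
If the initial particles are independent with average law $\mu_0$, and $\mu_{t+1}=\mu_tK_{\mu_t}$, then also $\sup_t\mathbb E\,W_1(\hat\mu_t^N,\mu_t)\le C\beta(N)$.

Under the assumptions of [1], inequality (2) below gives $\inf\kappa_\pi\ge h(1)c^-(1)\ge\lambda_0$. So we may take $\lambda_*=\lambda_0$. Since $\lambda_0\le\eta$, we have $(1-\lambda_0)^2<1-2\lambda_0(1-\eta)$, and both terms of (1) improve.

The constants are not optimised. As in [1], they deteriorate when the lower bound on the proposal is small.

**Method.** Tracking the entropy of the joint law follows [9] and, relative to a product target, [10]. The passage from finite to infinite time in Theorem 4 is a classical argument [11]. The main new ingredient is Proposition 6, which shows that one step started from $m$ nearly preserves $m$ in every $L^p$.

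## 3. Preliminaries

### Verification of the hypotheses

Put $q_\mu(u,v)=\Theta_\mu(v|u)/\pi(v)$. For CMC,
$$\kappa_\mu(u,v)=\psi\big(q_\mu(u,v),q_\mu(v,u)\big),\qquad\psi(s,t)=s\,h(t/s).$$
The function $\psi$ is symmetric and nondecreasing in $t$, hence also in $s$. For $s<s'$,
$$0\le\psi(s',t)-\psi(s,t)\le(s'-s)h(t/s)\le s'-s.$$
So $\psi$ is 1-Lipschitz in each variable, and
$$h(1)\inf q_\mu\le\kappa_\mu\le\sup q_\mu.\tag{2}$$
It therefore suffices to check the analogues of (H1)–(H3) for $q$.

Under (A), (H1) is clear, and (H2) follows from $W_1(\mu,\nu)\le\operatorname{diam}(E)\|\mu-\nu\|$. For (H3), enclose $E$ in a cube and use the dyadic bound [12, Section 2]
$$W_1(\mu,\nu)\le C\sum_{j\ge1}2^{-j}\sum_{Q\in\mathcal D_j}|\mu(Q)-\nu(Q)|,$$
where $\mathcal D_j$ partitions the cube into $2^{jd}$ equal cubes. For $Z,\mu$ as in (H3), the variance of $\hat\mu(Z)(Q)$ is at most $\mu(Q)/M$. Cauchy–Schwarz gives
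$$\mathbb E\,W_1(\hat\mu(Z),\mu)\le C\sum_j2^{-j}\min\big(2,\sqrt{2^{jd}/M}\big)\le C\beta(M).\tag{3}$$
Thus (H3) holds with $\omega=C\beta$.

Alternatively, suppose $q_\mu(u,v)=\int\varphi(u,v,z)\mu(dz)$ with $\varphi$ measurable and bounded between positive constants. Then (H1) and (H2) are immediate, and a variance bound gives $\omega(M)=CM^{-1/2}$. This covers the ball-indicator proposal with an exploration term used in the experiments of [1].

### Entropy and noise on a product space

We use data processing, convexity and lower semicontinuity of $H$, Pinsker's inequality, and the variational inequality [13]
$$\int f\,d\nu\le H(\nu|m)+\log\int e^f\,dm.\tag{4}$$

We also use Shearer's inequality. If $S\subset[N]$ is random, $\mathbb P(i\in S)=\theta$ for all $i$, and $\nu_S$ is the marginal on $S$, then
$$\mathbb E\,H(\nu_S|\pi^{\otimes S})\le\theta H(\nu|m).\tag{5}$$
To see this, expand both entropies by the chain rule. By convexity, the term of $i\in S$ on the left is at most the term of $i$ in $H(\nu|m)$.

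Let $E_i$ integrate coordinate $i$ against $\pi$, and set
$$D_i=I-E_i,\qquad\mathcal L=\sum_iD_i,\qquad T_t=e^{-t\mathcal L}.$$
The Markov operator $T_t$ independently keeps each coordinate with probability $e^{-t}$ and otherwise resamples it from $\pi$. It is self-adjoint and commutes with each $E_i$. Convexity and (5) give
$$H(\nu T_t|m)\le e^{-t}H(\nu|m).\tag{6}$$

All $L^p$ norms refer to $m$. Call $f$ *centred in $i$* if $E_if=0$. The next lemma is the dual form of a reverse Poincaré inequality.

**Lemma 5.** Let $2\le p<\infty$ and $t>0$. For each $\mathbf i=(i_1,\dots,i_n)\in[N]^n$, let $f_{\mathbf i}$ be centred in each of $i_1,\dots,i_n$. Then
$$\Big\|T_t\sum_{\mathbf i}f_{\mathbf i}\Big\|_p\le(np/t)^{n/2}e^{-t/2}\Big(\sum_{\mathbf i}\|f_{\mathbf i}\|_p^2\Big)^{1/2}.$$

*Proof.* Let $q=p/(p-1)\in(1,2]$. The martingale convexity inequality of Ricard and Xu [14] states that, for every conditional expectation $\mathcal E$,
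$$\|g\|_q^2\ge\|\mathcal Eg\|_q^2+(q-1)\|g-\mathcal Eg\|_q^2.$$
Let $g_S$ be the conditional expectation of $g$ given the coordinates in $S$. Let $S$ contain each index independently with probability $\theta=e^{-s}$, and put $\phi(\theta)=\mathbb E\|g_S\|_q^2$. This polynomial takes values in $[0,\|g\|_q^2]$. By the convexity inequality and Jensen's inequality,
$$\phi'(\theta)=\sum_i\mathbb E\big[\|g_{S\cup i}\|_q^2-\|g_{S\setminus i}\|_q^2\big]\ge(q-1)\sum_i\|T_s^{(i)}D_ig\|_q^2,$$
where $T_s^{(i)}$ acts only on the coordinates other than $i$.

The right side is nonincreasing in $s$, and $T_s^{(i)}D_i=e^sD_iT_s$. Integrate over $\theta\in[e^{-t},1]$ and use $(1-e^{-t})e^{2t}\ge te^t$. This gives
$$\sum_i\|D_iT_tg\|_q^2\le\frac p{te^t}\|g\|_q^2.$$
Since $\int g\,T_t\sum_if_i\,dm=\sum_i\int(D_iT_tg)f_i\,dm$, duality proves the case $n=1$. For general $n$, write $T_t=(T_{t/n})^n$ and apply that case to each index in turn. ∎

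## 4. One step from the product measure

Write $K_\mu(u,\cdot)=\lambda\pi+(1-\lambda)R_\mu(u,\cdot)$. Then $R_\mu$ is a $\pi$-reversible Markov kernel. Define $Q_\sigma$ as $P_\sigma$, with $R$ in place of $K$. We have
$$P_\sigma=Q_\sigma T_{t_*},\qquad e^{-t_*}=1-\lambda.\tag{7}$$

**Proposition 6.** The law $mQ_\sigma$ has a bounded density $g_\sigma$ with respect to $m$. For all $2\le p<\infty$ and $\tau>0$,
$$\|T_\tau g_\sigma-1\|_p\le C(p,\tau,\lambda,\Lambda,L,\omega)\,N^{-\sigma/2}.$$

We embed $g_\sigma$ in a family of densities that is closed under freezing coordinates. All members are bounded by $e^{o(N)}$. We then show that running the noise for a time of order $1/N$ halves the largest $L^p$ norm in the family, up to an additive constant. Fix $p$ throughout this section.

### 4.1. Arrays

Let $B(u,dv)=\pi(dv)+\delta_u(dv)$. The measure $\pi(du)B(u,dv)$ is symmetric. Since $\pi$ is atomless, $\chi(u,v)=\mathbf 1_{u\ne v}$ is the density of $\pi$ with respect to $B(u,\cdot)$. The density of $R_\mu$ is
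$$r_\mu(u,v)=\frac{\kappa_\mu(u,v)-\lambda}{1-\lambda}\quad(u\neq v),\qquad r_\mu(u,u)=\frac{1-\int\kappa_\mu(u,\cdot)\,d\pi}{1-\lambda}.$$
It satisfies $0\le r_\mu\le\Lambda/(1-\lambda)$. It also satisfies (H2) and (H3) with $L$ and $\omega$ divided by $1-\lambda$.

An *entry* is a bounded measurable function $b_x(u,v)$ of $x\in E^N$ and $u,v\in E$, symmetric in $(u,v)$. It has *mass* $c$ if $\int b_x(u,v)B(u,dv)=c$ for all $x,u$, and it is *null* if it has mass 0. Dependence of an entry on $x_j$ always refers to its subscript.

For an array $b=(b^1,\dots,b^N)$ of entries, define
$$G[b](y)=\int\prod_ib^i_x(x_i,y_i)\prod_iB(y_i,dx_i).$$
This is multilinear in the entries. By symmetry of $\pi(du)B(u,dv)$,
$$\int f\,G[b]\,dm=\int m(dx)\int f(y)\prod_ib^i_x(x_i,y_i)B(x_i,dy_i).\tag{8}$$
Hence $g_1=G[(r_{\hat\mu(x)})_i]$ and $g_2=G[(r_{\hat\mu(x_{-i})})_i]$.

There are two cancellation rules.

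**(R1)** If $b^i$ has mass $c$, then $E_iG[b]=c\,G[b']$, where $b'$ is $b$ with $b^i$ replaced by $\chi$.

To prove this, apply (8) to $E_if$ and integrate in $y_i$.

**(R2)** If $b^j$ is null and no entry depends on $x_j$, then $G[b]=0$.

To prove this, integrate in $x_j$ first in the definition of $G$.

Fix $o\in E$. Let $x^S$ be $x$ with the coordinates in $S$ set to $o$. Define commuting operators on entries by
$$(F_jb)_x=b_{x^{\{j\}}},\qquad\nabla_j=I-F_j.$$
If $b^j$ is null, (R2) gives $G[F_jb^1,\dots,F_jb^N]=0$. Telescoping then yields
$$G[b]=\sum_{i=1}^NG[F_jb^1,\dots,F_jb^{i-1},\nabla_jb^i,b^{i+1},\dots,b^N].\tag{9}$$

Let $\mathcal A_0$ consist of the entries
$$r_{\hat\mu(x^S)},\qquad r_{\hat\mu((x^S)_{-j})},\qquad\theta(1-\chi)+(1-\theta)\chi,$$
for $S\subset[N]$, $j\in[N]$ and $\theta\in[0,1]$. Set
$$\mathcal A_t=\{e^{-t}a+(1-e^{-t})\chi:a\in\mathcal A_0\},\qquad\Phi(t)=\sup_{a\in\mathcal A_t^N}\|G[a]\|_p.$$
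With $c_0=\max(\Lambda,2L)/(1-\lambda)$, these classes have the following properties.

- Each $a\in\mathcal A_t$ has mass 1, and satisfies $0\le a\le c_0$ and $|\nabla_ja|\le c_0/N$.
- $\mathcal A_t$ is closed under every $F_j$.
- For $t\le\log2$, it contains the constant entry $1/2$ (take $\theta=e^t/2$).

By (R1), $T_\tau$ acts on $G[a]$ by replacing each $a^i$ with $e^{-\tau}a^i+(1-e^{-\tau})\chi$. Therefore
$$\Phi(t+\tau)=\sup_{a\in\mathcal A_t^N}\|T_\tau G[a]\|_p\le\Phi(t).\tag{10}$$

### 4.2. A crude bound

**Lemma 7.** $\Phi(0)\le e^{o(N)}$, with a bound depending only on $\lambda,\Lambda,L,\omega$.

*Proof.* Fix $\varepsilon>0$, an integer $M$, and $a\in\mathcal A_0^N$. Let $I=(I_1,\dots,I_M)$ be independent uniform indices in $[N]$. If $a^i$ is of one of the first two kinds, define $a^{i,I}$ by replacing its empirical measure with $M^{-1}\sum_n\delta_{(x^S)_{I_n}}$. Otherwise put $a^{i,I}=a^i$.

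The entry $a^{i,I}$ has mass 1 and depends only on $x_{I_1},\dots,x_{I_M}$. By (H2) and (H3), pointwise,
$$\mathbb E_I|a^i-a^{i,I}|\le\delta:=\frac{\omega(M)+L/N}{1-\lambda}.$$
For $z,z'\ge0$ we have $ze^{-|z-z'|/\varepsilon}\le z'+\varepsilon$. Multiply over $i$, average over $I$, and apply Jensen's inequality:
$$\prod_ia^i_x(x_i,y_i)\le e^{N\delta/\varepsilon}\,\mathbb E_I\prod_i\big(a^{i,I}_x(x_i,y_i)+\varepsilon\big).$$
For fixed $I$, integrate against $\prod_iB(y_i,dx_i)$, starting with the coordinates outside $I$. Each of those contributes $1+2\varepsilon$. Each remaining coordinate contributes at most $2c_0+2\varepsilon$. Thus
$$G[a]\le e^{N\delta/\varepsilon+2\varepsilon N}(2c_0+2\varepsilon)^M.$$
It follows that $\limsup_NN^{-1}\log\Phi(0)\le\omega(M)/((1-\lambda)\varepsilon)+2\varepsilon$. Let $M\to\infty$ and then $\varepsilon\to0$. ∎

### 4.3. A self-improving bound

Fix $t\in[0,\log2]$. Call $G[b]$ a *term of type $(n,\gamma)$* at distinct positions $i_1,\dots,i_n$ if:

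- the entries at those positions are null;
- the product of their sup norms is at most $CN^{-\gamma}$, with $C$ depending only on $c_0$;
- all other entries belong to $\mathcal A_t$.

By (R1), such a term is centred in $i_1,\dots,i_n$. Replacing its null entries by $1/2$ gives an array $b'\in\mathcal A_t^N$, and $|G[b]|\le2^nCN^{-\gamma}G[b']$ pointwise.

A *sum of type $(n,\gamma)$* has a bounded number of such terms for each tuple of positions. We only use $n\le4$. By Lemma 5, any such sum $Y$ satisfies
$$\|T_sY\|_p\le C(p,c_0)\,\Phi(t)\,N^{n/2-\gamma}s^{-n/2}e^{-s/2}\qquad(s>0).\tag{11}$$

**Lemma 8.** There is $A=A(p,c_0)$ such that, for $0\le t\le\log2$, $\tau>0$ and $a\in\mathcal A_t^N$,
$$\|T_\tau G[a]-1\|_p\le A\,\Phi(t)\,(N\tau)^{-1/2}.$$

*Proof.* Replace the entries $a^i$ by $F_ia^i$, one at a time. The total change in $G[a]$ is a sum of type $(1,1)$, which obeys the required bound by (11). We may therefore assume that
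$$a^i\text{ does not depend on }x_i,\quad\text{for every }i.\tag{12}$$

By (R1), $D_jG[a]$ is obtained by replacing $a^j$ with the null entry $a^j-\chi$. Apply (9) in the variable $x_j$. The term $i=j$ vanishes by (12).

The term $i\ne j$ has the null entry $\nabla_ja^i$ at position $i$. Apply (9) to this term in the variable $x_i$, with summation index $l$. There are three cases.

- The term $l=i$ vanishes by (12).
- The term $l=j$, denoted $V_{ji}$, has null entries $\nabla_ia^j$ and $\nabla_ja^i$. It has type $(2,2)$.
- The term $l\notin\{i,j\}$, denoted $U_{jil}$, has type $(3,2)$. Its entry at $j$ is $a^j-\chi$ or $F_ia^j-\chi$. Its entry at $i$ is $\nabla_ja^i$. Its entry at $l$ is $F_j\nabla_ia^l$ if $l<i$, and $\nabla_ia^l$ if $l>i$.

At every other position $n$, the entry is $a^n$ with some of $F_i,F_j$ applied. Summing over distinct indices gives
$$\mathcal LG[a]=V+U,\qquad V=\sum V_{ji},\quad U=\sum U_{jil}.$$
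Since $\int G[a]\,dm=1$,
$$T_\tau G[a]-1=\int_\tau^\infty T_s(V+U)\,ds.\tag{13}$$
By (11) and $e^{-s/2}\le s^{-1/2}$, the integrand has norm at most $C\Phi(t)N^{-1/2}s^{-3/2}$. Integration proves the lemma. ∎

Take $\tau_N=4A^2/N$. Lemma 8 and (10) give
$$\Phi(t+\tau_N)\le1+\tfrac12\Phi(t)\qquad(0\le t\le\log2).$$
Iterating, $\Phi(t)\le2+2^{-\lfloor tN/(4A^2)\rfloor}\Phi(0)$ for $t\le\log 2$. Lemma 7 now implies
$$\sup_N\Phi(t)<\infty\qquad\text{for each }t\in(0,\log2].\tag{14}$$

### 4.4. Proof of Proposition 6

Put $t=\min(\tau/2,\log2)$ and $\tau'=\tau-t>0$. Then $T_\tau g_\sigma=T_{\tau'}G[a]$ for an array $a\in\mathcal A_t^N$. For $\sigma=1$, Lemma 8 and (14) finish the proof.

For $\sigma=2$, the array already satisfies (12). We need a better estimate of $U$ in (13).

Fix distinct $j,i,l$ with $l<i$. For null entries $\xi,\zeta$ of size $O(1/N)$, write $[\xi,\zeta]=G[b]$, where
$$b^i=\xi,\quad b^l=\zeta,\quad b^j=F_iF_jF_la^j-\chi,\quad b^n=F_iF_jF_la^n\ \text{ otherwise}.$$
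Let $b'$ have the same form, except that at each position other than $i,l$ only some of the three freezing operators are applied, possibly none. Each $b'^n-b^n$ is null and bounded by $3c_0/N$.

Change these entries one at a time. This expresses $G[b']-[\xi,\zeta]$ as one term of type $(3,3)$ at $(j,i,l)$, plus one term of type $(4,3)$ at $(j,i,l,n)$ for each remaining $n$. Write $\equiv$ for equality up to a bounded number of errors of this form.

Now take $\xi=\nabla_la^i$ and $\zeta=\nabla_ia^l$. Then
$$U_{jil}\equiv[\nabla_ja^i,F_j\zeta]=[\nabla_j\xi,F_j\zeta],\qquad U_{jli}\equiv[\xi,\nabla_ja^l]=[\xi,\nabla_j\zeta].$$
The equalities hold because $[F_l\nabla_ja^i,F_j\zeta]=0$ by (R2) at position $l$, and $[\xi,F_i\nabla_ja^l]=0$ by (R2) at position $i$. Adding, and using (R2) at position $j$,
$$U_{jil}+U_{jli}\equiv[\xi,\zeta]-[F_j\xi,F_j\zeta]=[\xi,\zeta].$$

Let $Z_{il}$ be $G[a]$ with $a^i,a^l$ replaced by $\xi,\zeta$. It has type $(2,2)$ and does not involve $j$. By (R1), $D_jZ_{il}\equiv[\xi,\zeta]$. Since $Z_{il}$ is centred in $i$ and $l$, we also have $\sum_{j\ne i,l}D_jZ_{il}=(\mathcal L-2)Z_{il}$. With $Z=\sum_{l<i}Z_{il}$, it follows that
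$$U=(\mathcal L-2)Z+Y_3+Y_4,$$
where $Y_3$ and $Y_4$ are sums of types $(3,3)$ and $(4,3)$. Equation (13) becomes
$$T_{\tau'}G[a]-1=T_{\tau'}Z+\int_{\tau'}^\infty T_s(V-2Z+Y_3+Y_4)\,ds.$$
Every type on the right has $n/2-\gamma\le-1$. By (11) and (14), the norm is at most $C/N$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** We may assume $H(\nu|m)<\infty$. Choose $\tau\in(0,t_*)$ and $p\ge2$ with
$$(1-\lambda)e^\tau\frac p{p-1}\le\rho.$$
Put $\nu'=\nu Q_\sigma T_\tau$ and $g=T_\tau g_\sigma$, so that $mQ_\sigma T_\tau=gm$. The function $g$ is bounded and at least $(1-e^{-\tau})^N$, so $\log g$ is bounded.

Data processing gives $H(\nu'|gm)\le H(\nu|m)$. Hence $H(\nu'|m)$ is finite, and (4) applied to $p\log g$ gives
$$H(\nu'|m)=H(\nu'|gm)+\int\log g\,d\nu'\le H(\nu|m)+\frac1pH(\nu'|m)+\frac1p\log\int g^p\,dm.$$
For $z\ge0$, Taylor's formula gives $z^p\le1+p(z-1)+C_p(|z-1|^2+|z-1|^p)$. Since $\int g\,dm=1$, Proposition 6 yields $\int g^p\,dm\le1+CN^{-\sigma}$. Therefore
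$$H(\nu'|m)\le\frac p{p-1}H(\nu|m)+CN^{-\sigma}.$$
By (7), $\nu P_\sigma=\nu'T_{t_*-\tau}$. Applying (6) finishes the proof. ∎

**Proof of Corollary 2.** Iterating Theorem 1 gives
$$H(\nu P_\sigma^t|m)\le\rho^tH(\nu|m)+CN^{-\sigma}.\tag{15}$$

(a) The law $\nu_t$ is exchangeable and $H(\mu_0^{\otimes N}|m)=NH(\mu_0|\pi)$. Combine (15) with (5) for a uniform $k$-element set $S$.

(b) We have $P_\sigma(x,\cdot)\ge\lambda^Nm$. By Doeblin's theorem there is a unique invariant law, and $mP_\sigma^t$ converges to it in total variation. Use (a) with $\mu_0=\pi$, lower semicontinuity, and Pinsker's inequality.

(c) Let $s=\lceil t/3\rceil$ and $\Omega=\{y:y_i\ne x_i\text{ for all }i\}$. At each step a particle stays in place with conditional probability at most $1-\lambda$. Since $\pi$ is atomless, it almost surely never returns to its starting point after leaving it. Thus
$$\varepsilon:=P_\sigma^s(x,\Omega^c)\le N(1-\lambda)^s\le N\rho^{t/3}.$$
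If $\varepsilon>1/2$ there is nothing to prove. Otherwise let $\nu$ be $P_\sigma^s(x,\cdot)$ conditioned on $\Omega$.

Since $K_\mu\le\Lambda B$ and $B^s(u,\cdot)=\delta_u+(2^s-1)\pi$, we have $\nu\le2(2\Lambda)^{Ns}m$. Hence $H(\nu|m)\le Ns\log(4\Lambda)$. Apply (15) with some $\rho'\in(1-\lambda,\rho)$, followed by Pinsker's inequality:
$$\|P_\sigma^t(x,\cdot)-m\|\le\varepsilon+\big(\rho'^{\,t-s}Ns\log(4\Lambda)+CN^{-\sigma}\big)^{1/2}.$$
The claim follows because $s\rho'^{\,t-s}\le C\rho^{2t/3}$.

(d) Changing one coordinate changes $f(x)=W_1(\hat\mu(x),\pi)$ by at most $D/N$. The bounded differences inequality [13] gives $\log\int e^{z(f-w_N)}dm\le z^2D^2/(8N)$ for all real $z$. Optimising in (4),
$$\Big|\int f\,d\nu_t-w_N\Big|\le D\sqrt{H(\nu_t|m)/(2N)}.$$
Now use (15). ∎

## 6. Proof of Theorem 3

The following lemma converts a lower bound on a mean into a lower bound in total variation.

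**Lemma 9.** Given $A,c>0$, there are $c',\varepsilon_0>0$ with the following property. Suppose $f$ is bounded, $0<\varepsilon\le\varepsilon_0$, and
$$\int f\,dm=0,\quad\int e^{|f|}dm\le A,\quad\int f\,d\nu\ge c\varepsilon,\quad H(\nu|m)\le A\varepsilon^2.$$
Then $\|\nu-m\|\ge c'\varepsilon$.

*Proof.* Let $f_R=f\mathbf 1_{|f|>R}-\int f\mathbf 1_{|f|>R}\,dm$. The exponential moment bound lets us choose $R=R(A,c)$ with
$$\int f_R^2e^{|f_R|/2}dm\le\delta:=\frac{c^2}{16A}.$$
Put $z=4A\varepsilon/c$, which is at most $1/2$ if $\varepsilon_0$ is small. Taylor's formula gives $\log\int e^{zf_R}dm\le z^2\delta$. By (4),
$$\int f_R\,d\nu\le A\varepsilon^2/z+z\delta=c\varepsilon/2.$$
So $f-f_R$ has $m$-mean zero, $\nu$-mean at least $c\varepsilon/2$, and oscillation at most $2R$. Hence $\|\nu-m\|\ge c\varepsilon/(4R)$. ∎

Take $\pi$ uniform on $E=[-1,1]$, write $\bar\mu$ for the mean of $\mu$, and set
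$$\Theta_\mu(v|u)=\tfrac12+\tfrac14\bar\mu uv,\qquad h(z)=\tfrac12\min(1,z).$$
The boundedness, Lipschitz and laziness assumptions of [1] are clear, and we may take $c^-\equiv1/2$. Integrating the difference of the distribution functions gives
$$W_1\big(\Theta_\mu(\cdot|u),\Theta_\nu(\cdot|u')\big)=\tfrac16|\bar\mu u-\bar\nu u'|,$$
so $\Theta$ is non-expansive. The proposal is symmetric, and therefore
$$\kappa_\mu(u,v)=\tfrac12+\tfrac14\bar\mu uv\ge\tfrac14,\qquad\int v\,K_\mu(u,dv)=\big(\tfrac12+\tfrac1{12}\bar\mu\big)u.\tag{16}$$

**The kernel $P_1$.** Let $\bar X$ be the mean of the particles under $\Gamma_1$. Stationarity and (16) give $\mathbb E\bar X=\frac16\mathbb E\bar X^2$. Since $K_\mu(u,\cdot)\ge\pi/4$, this law has variance at least $1/12$. Conditioning on the previous step gives $\mathbb E\bar X^2\ge1/(12N)$. By exchangeability, each particle has mean at least $1/(72N)$.

Apply Lemma 9 on $E^k$ with
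$$\nu=\Gamma_1^{(k)},\qquad f(y)=k^{-1/2}\sum_{i\le k}y_i,\qquad\varepsilon=\sqrt k/N\le N^{-1/2}.$$
Hoeffding's lemma bounds the exponential moment, and Corollary 2(b) bounds the entropy. This proves the first inequality.

**The kernel $P_2$.** Let $\bar x_{-i}$ be the mean of $x_{-i}$. For $i\ne j$, (16) gives
$$\int y_iy_j\,d(mP_2)=\int x_ix_j\big(\tfrac12+\tfrac1{12}\bar x_{-i}\big)\big(\tfrac12+\tfrac1{12}\bar x_{-j}\big)\,dm=\frac1{36^2(N-1)^2}.$$
Thus $f(y)=\frac1{4N}\sum_{i\ne j}y_iy_j$ has mean at least $c/N$ under $mP_2$, and mean zero under $m$.

We have $|f|\le(1+S^2)/4$, where $S=N^{-1/2}\sum_iy_i$ is sub-Gaussian under $m$ with variance proxy 1. So $\int e^{|f|}dm$ is bounded uniformly in $N$. Theorem 1 gives $H(mP_2|m)\le C/N^2$, and Lemma 9 then gives $\|mP_2-m\|\ge c'/N$. Finally,
$$\|mP_2-m\|\le\|mP_2-\Gamma_2P_2\|+\|\Gamma_2-m\|\le2\|\Gamma_2-m\|.\qquad∎$$

## 7. Proof of Theorem 4

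Write $P=P_1$, $\theta=1-\lambda$ and $\varepsilon_N=\omega(N)+L/N\le C\beta(N)$. Let $\mathsf D$ be the transport distance for the metric $\mathsf d(x,x')=N^{-1}\#\{i:x_i\ne x_i'\}$. We will use
$$\|K_\mu(u,\cdot)-K_\nu(u,\cdot)\|\le\int|\kappa_\mu-\kappa_\nu|(u,v)\,\pi(dv)\le L\|\mu-\nu\|.\tag{17}$$
For a product law $\alpha=\bigotimes_i\alpha^i$, define
$$\mu_0=\frac1N\sum_i\alpha^i,\qquad\mu_{s+1}=\mu_sK_{\mu_s},\qquad M_s=K_{\mu_0}\cdots K_{\mu_{s-1}},\qquad\alpha_s=\bigotimes_i\alpha^iM_s.$$
The marginals of $\alpha_s$ have average $\mu_s$.

**Step 1: finite times.** Couple the particle system $X_s$ with independent chains $Y_s^i$ driven by the kernels $K_{\mu_s}$. Start from $X_0=Y_0\sim\alpha$, and at each step use conditionally independent maximal couplings of the coordinates. By (17),
$$\mathbb E\,\mathsf d(X_{s+1},Y_{s+1})\le(1+L)\,\mathbb E\,\mathsf d(X_s,Y_s)+\frac1N\sum_i\mathbb E\int|\kappa_{\hat\mu(Y_s)}-\kappa_{\mu_s}|(Y_s^i,v)\,\pi(dv).$$
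Given $Y_s^i$, the coordinates of $Y_s$ are independent and their average law is within $1/N$ of $\mu_s$. By (H2) and (H3), the last term is at most $\varepsilon_N$. Hence
$$\mathsf D(\alpha P^s,\alpha_s)\le C_s\varepsilon_N,\qquad C_s=s(1+L)^s.\tag{18}$$

**Step 2: stability of the nonlinear flow.** Since every $R_\mu$ preserves $\pi$,
$$M_s(u,\cdot)=(1-\theta^s)\pi+\theta^sR_{\mu_0}\cdots R_{\mu_{s-1}}(u,\cdot).$$
Consider a second flow $\mu_s',M_s'$. Put $\Delta_s=\|\mu_s-\mu_s'\|$ and $b_s=\Delta_0+(L/\theta)\sum_{n<s}\Delta_n$. For any laws $\gamma,\gamma'$ on $E$, telescoping and (17) give
$$\|\gamma M_s-\gamma'M_s'\|\le\theta^s\big(\|\gamma-\gamma'\|+b_s-\Delta_0\big).\tag{19}$$
In particular $\Delta_s\le\theta^sb_s$, so $b_{s+1}\le(1+L\theta^{s-1})b_s$. Thus $b_s\le C_*\Delta_0$, where $C_*=e^{L/(\theta\lambda)}$.

Take $\mu_0=\hat\mu(x)$ and $\mu_0'=\hat\mu(x')$, so that $\Delta_0\le\mathsf d(x,x')$. Apply (19) to each pair $\delta_{x_i},\delta_{x_i'}$, and apply (18) to the product laws $\delta_x,\delta_{x'}$. This yields
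$$\mathsf D(\delta_xP^s,\delta_{x'}P^s)\le C_*\theta^s\,\mathsf d(x,x')+2C_s\varepsilon_N.\tag{20}$$

**Step 3: all times.** Fix $s$ with $C_*\theta^s\le1/2$. For a product law $\alpha$, put $e_t=\mathsf D(\alpha P^t,\alpha_t)$. Integrate (20) against couplings of $\alpha P^t$ and $\alpha_t$, and apply (18) to $\alpha_t$. We obtain
$$e_{t+s}\le\tfrac12e_t+3C_s\varepsilon_N.$$
Together with (18) for $t<s$, this gives $\sup_te_t\le6C_s\varepsilon_N$. Since $W_1(\hat\mu(x),\hat\mu(x'))\le\operatorname{diam}(E)\,\mathsf d(x,x')$, estimate (3) shows that
$$\sup_t\mathbb E\,W_1(\hat\mu_t^N,\mu_t)\le C\beta(N).$$

**Step 4: convergence to $\pi$.** The identity $\mu_{t+1}-\pi=(\mu_t-\pi)K_{\mu_t}$ gives
$$\|\mu_{t+1}-\pi\|\le(1-\inf\kappa_{\mu_t})\|\mu_t-\pi\|.$$
So $\|\mu_t-\pi\|\le\theta^t$, and (H2) then gives $\inf\kappa_{\mu_t}\ge\lambda_*-L\theta^t$. Therefore
$$\|\mu_t-\pi\|\le\prod_{n<t}(1-\lambda_*+L\theta^n)\le e^{L/(\lambda(1-\lambda_*))}(1-\lambda_*)^t.$$
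The triangle inequality proves the first bound of Theorem 4 for product initial laws. The constants do not depend on that law. Point masses are product laws, so conditioning on $X_0$ proves the bound for every initial law. ∎
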